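# A short proof of the local power theorem for center-outward quadrant, Spearman, Kendall, and van der Waerden tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Drton, Hallin and Han (2025) showed that their optimal-transport rank statistics for testing independence have noncentral chi-square limits under generalized Konijn alternatives. We give a short proof of this theorem under weaker assumptions. Following Daniels (1944), we write every statistic as a bilinear form in two antisymmetric arrays. One second-moment identity then reduces it directly to a sample covariance of i.i.d. variables, so that no projection theorem and no separate argument for Kendall's statistic are needed. From optimal transport we use only Brenier's theorem. A supplement derives the accompanying Chernoff–Savage and Hodges–Lehmann bounds for spherical marginals, and shows that the first of them, stated originally for all elliptical marginals, can fail without sphericity.

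## 1 Introduction

Spearman's rho and Kendall's tau are built in the same way. As Daniels (1944) observed, each assigns to every pair of observations one antisymmetric score per variable, and then sums the products of the two scores. In this paper, we apply his observation to the multivariate rank tests of Shi, Drton, Hallin and Han (2025), hereafter SDHH. Our objective is their Theorem 4.3, which gives the limiting distributions of these tests under local alternatives.

### 1.1 Local power of multivariate rank tests

Center-outward ranks and signs (Chernozhukov et al., 2017; Hallin et al., 2021) come from an optimal assignment of the sample to a grid in the unit ball. They are mutually dependent, so a power analysis starts by approximating the rank statistic by a sum of independent terms. This was done by Shi et al. (2022) for generalized symmetric covariances and by SDHH for score and Kendall statistics. Deb, Bhattacharya and Sen (2021) study the local power of Spearman-type statistics with general reference measures.

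The proof in SDHH is the only one we know that covers their Kendall statistic. For score statistics, it evaluates three second moments, using the permutation variance of Hoeffding (1951) and the almost sure convergence theorem for empirical center-outward distribution functions. For Kendall's statistic, it invokes two further projection theorems, one for U-statistics (Hoeffding, 1948) and one for doubly indexed permutation statistics (Barbour and Eagleson, 1986). The two projections, one of which involves mid-distribution functions, are then compared by repeating the first argument.

### 1.2 Antisymmetric arrays

We replace these moment computations and projections by a single identity, Lemma 3.1. It is Daniels' variance formula written for exchangeable arrays, and is not new in itself; see Zou et al. (2026) for recent work on his coefficient. The simplification comes from applying it to the *difference* between the array of rank scores and a linear array of population scores. This removes the ranks and the nonlinearity in one step, for all the statistics at once.

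The argument needs only convergence in probability of a single rank, which we prove in a paragraph. We also use scale invariance to remove the diagonal part of the Konijn perturbation before differentiating the likelihood, so that no assumption on the Fisher information for scale is needed. The last step, Le Cam's third lemma, is the same as in SDHH. None of their results is used.

### 1.3 A motivating example

In dimension one, population ranks are uniform on $(-1,1)$, and Kendall's score splits as
$$\operatorname{sign}(u-v)=(u-v)+h^\circ(u,v),$$
where $h^\circ$ integrates to zero in each argument. Evaluate the left side at empirical ranks, evaluate $u-v$ at population ranks, and subtract. Two entries of the resulting array that share one index are asymptotically uncorrelated, because they converge to values of $h^\circ$. Two entries that share no index are *exactly* uncorrelated, by antisymmetry. These two facts make the array negligible, and no rate of convergence for the ranks is required.

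### 1.4 Outline of the paper

Section 2 introduces the ranks, and Section 3 the statistics and their asymptotic representation. Section 4 states the main theorem and its consequences for efficiency. Section 5 concludes. Section 6 contains the complete proof of the theorem. The efficiency results, on which the theorem does not depend, are proved in the supplement.

## 2 Center-outward ranks and signs

### 2.1 Definitions

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and a prime for the transpose of a vector or matrix. Let $\mathrm U_d$ be the law on the open unit ball of $\mathbb R^d$ with independent uniform radius and uniform direction. For an absolutely continuous law $\mathrm P$, the *center-outward distribution function* $F_\pm$ is the $\mathrm P$-a.e. unique gradient of a convex function that pushes $\mathrm P$ to $\mathrm U_d$. We use the following textbook result (Villani, 2003, Theorem 2.12).

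**Brenier's theorem.** *If $\mathrm P$ is absolutely continuous with finite second moments, then, among all couplings of $X\sim\mathrm P$ and $G\sim\mathrm U_d$, the expectation $\mathrm E[X'G]$ is maximal if and only if $G=F_\pm(X)$ a.s.*

A *grid* $\mathfrak G_n$ is a list of $n$ points of the open unit ball, with repetitions allowed. As in SDHH, grids are symmetric about the origin, and their empirical measures converge weakly to $\mathrm U_d$.

Let $X_1,X_2,\dots$ be i.i.d. with law $\mathrm P$. Let $(G_1,\dots,G_n)$ be the arrangement of $\mathfrak G_n$ that minimizes $\sum_i|X_i-G_i|^2$ or, equivalently, maximizes $\sum_iX_i'G_i$. The length and direction of $G_i$ are the rescaled center-outward rank and the sign of $X_i$. We suppress their dependence on $n$, and put $V_i:=F_\pm(X_i)$.

### 2.2 Main properties

**Lemma 2.1.**

(i) *The arrangement $(G_1,\dots,G_n)$ is a.s. unique and is unchanged when the sample is multiplied by a positive constant. The pairs $(X_i,G_i)$, $i\le n$, are exchangeable.*

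(ii) *If $\mathrm E|X_1|^2<\infty$, then $G_i\to V_i$ in probability as $n\to\infty$, for each fixed $i$.*

More general convergence results are known (Hallin et al., 2021; Deb, Bhattacharya and Sen, 2021). Our proof of (ii) is a version of the usual tightness and uniqueness argument for the stability of optimal transport (Villani, 2009, Chapter 5), which is very short when second moments exist.

## 3 Rank-based tests for multivariate independence

### 3.1 The test statistics in Daniels' form

Let $(X_{1i},X_{2i})$, $i\le n$, be i.i.d. and absolutely continuous in $\mathbb R^{d_1}\times\mathbb R^{d_2}$. For $k=1,2$, define $F_{k;\pm}$, $G_{ki}$, and $V_{ki}$ from the $k$th marginal sample and a grid $\mathfrak G_{k,n}$. A *score function* is a continuous $J_k:[0,1)\to\mathbb R$ such that
$$\frac1n\sum_{u\in\mathfrak G_{k,n}}J_k^2(|u|)\longrightarrow\sigma_{J_k}^2:=\int_0^1J_k^2(t)\,dt\in(0,\infty).\tag{1}$$
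Put $\mathbf J_k(u):=J_k(|u|)u/|u|$, with $\mathbf J_k(0):=0$. With signs taken entrywise, the statistics of SDHH are
$$W_J:=\frac1n\sum_i\mathbf J_1(G_{1i})\mathbf J_2(G_{2i})',\qquad T_J:=\frac{nd_1d_2}{\sigma_{J_1}^2\sigma_{J_2}^2}\|W_J\|_{\rm F}^2,$$
$$W_{\rm K}:=\binom n2^{-1}\sum_{i<j}\operatorname{sign}(G_{1i}-G_{1j})\operatorname{sign}(G_{2i}-G_{2j})',\qquad T_{\rm K}:=\frac{9n}4\|W_{\rm K}\|_{\rm F}^2 .$$
Here $T_{\rm K}$ is the Kendall statistic. The quadrant, Spearman, and van der Waerden statistics are the $T_J$ with $J_k=1$, $J_k(t)=t$, and $J_k$ the $\chi_{d_k}$ quantile function, respectively.

For kernels with $h_k(u,v)=-h_k(v,u)$, define
$$\Gamma_n:=\sqrt n\binom n2^{-1}\sum_{i<j}h_1(G_{1i},G_{1j})\,h_2(G_{2i},G_{2j})',\qquad g_k(u):=\int h_k(u,v)\,d\mathrm U_{d_k}(v).$$
We use the two choices below, where $F_{k\ell}$ is the $\ell$th marginal distribution function of $\mathrm U_{d_k}$.

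| | $h_k(u,v)$ | $\Gamma_n$ | $g_k(u)$ | $\gamma_k$ |
|---|---|---|---|---|
| Score | $\mathbf J_k(u)-\mathbf J_k(v)$ | $\frac{2n}{n-1}\sqrt n\,W_J$ | $\mathbf J_k(u)$ | $\sigma_{J_k}^2/d_k$ |
| Kendall | $\operatorname{sign}(u-v)$ | $\sqrt n\,W_{\rm K}$ | $(2F_{k\ell}(u_\ell)-1)_{\ell\le d_k}$ | $1/3$ |

The first value of $\Gamma_n$ follows from the symmetry of the grids and the identity
$$\sum_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)=n\sum_i\alpha_i\beta_i-\sum_i\alpha_i\sum_i\beta_i.\tag{2}$$

In both rows, $Z_{ki}:=g_k(V_{ki})$ has mean zero and covariance $\gamma_kI$. Indeed, reflecting the $\ell$th coordinate preserves $\mathrm U_{d_k}$ and changes the sign of the $\ell$th entry of $g_k$ only, so the entries are centered and uncorrelated. In the first row their variances are equal and sum to $\sigma^2_{J_k}$. In the second row each entry is uniform on $(-1,1)$.

Both test statistics thus have the form
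$$T=(1+o(1))\,\frac{\|\Gamma_n\|_{\rm F}^2}{4\gamma_1\gamma_2},\tag{3}$$
with a deterministic $o(1)$.

### 3.2 Asymptotic representation

Call a square-integrable real array $a=(a_{ij})_{i\ne j\le n}$ *admissible* if $a_{ij}=-a_{ji}$ and $(a_{\pi(i)\pi(j)})$ has the law of $a$ for every permutation $\pi$. Put
$$\Gamma(a,b):=\sqrt n\binom n2^{-1}\sum_{i<j}a_{ij}b_{ij}.$$

**Lemma 3.1.** *If $a$ and $b$ are independent admissible arrays and $n\ge3$, then*
$$\mathrm E[\Gamma(a,b)^2]=\frac2{n-1}\,\mathrm E[a_{12}^2]\,\mathrm E[b_{12}^2]+\frac{4(n-2)}{n-1}\,\mathrm E[a_{12}a_{13}]\,\mathrm E[b_{12}b_{13}].\tag{4}$$

**Proposition 3.2.** *If the two marginal samples are independent and have finite second moments, then, for both rows of the table,*
$$\Gamma_n=\frac2{\sqrt n}\sum_{i=1}^nZ_{1i}Z_{2i}'+o_{\rm P}(1).$$

## 4 Local asymptotic powers

### 4.1 Generalized Konijn families

Let $X_1^*$ and $X_2^*$ be independent, with laws $\mathrm P_1,\mathrm P_2$ and densities $f_1,f_2$, and stack them into $X^*$. Fix $M_1\in\mathbb R^{d_1\times d_2}$ and $M_2\in\mathbb R^{d_2\times d_1}$. The *generalized Konijn family* consists of the laws of
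$$\{(1-\delta)I+\delta N\}X^*,\qquad N:=\begin{pmatrix}0&M_1\\M_2&0\end{pmatrix},\qquad\delta\in\mathbb R.\tag{5}$$

**Assumption 4.1.** For $k=1,2$, $\mathrm E|X_k^*|^2<\infty$ and $f_k^{1/2}$ has partial derivatives in quadratic mean.

These derivatives form a weak gradient in $L^2$, which vanishes a.e. on $\{f_k=0\}$. Define
$$\varphi_k:=-2\nabla f_k^{1/2}/f_k^{1/2},\qquad R(x):=x_1'M_2'\varphi_2(x_2)+x_2'M_1'\varphi_1(x_1),$$
with $\varphi_k:=0$ on $\{f_k=0\}$. SDHH also assume that $X_k^*$ is centered and that $X_k^{*\prime}\varphi_k(X_k^*)$ has finite positive variance. We need neither condition.

**Lemma 4.2.** *Under Assumption 4.1, the density $p_\varepsilon$ of $(I+\varepsilon N)X^*$ satisfies, as $\varepsilon\to0$,*
$$\big\|p_\varepsilon^{1/2}-p_0^{1/2}-\tfrac12\varepsilon R\,p_0^{1/2}\big\|_{L^2}=o(|\varepsilon|).\tag{6}$$

We combine (6) with a second textbook result (van der Vaart, 1998, Theorem 7.2 and Example 6.7). Below, $\mathrm E_0$ is expectation under $p_0$.

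**Le Cam's third lemma.** *Let densities $p_\varepsilon$ satisfy (6), and let $\sqrt n\,\varepsilon_n\to\tau$. Suppose that statistics $S_n$ equal $n^{-1/2}\sum_i\xi(X_i)+o_{\rm P}(1)$ under i.i.d. sampling from $p_0$, where $\mathrm E_0\xi=0$ and $\mathrm E_0|\xi|^2<\infty$. Then, under i.i.d. sampling from $p_{\varepsilon_n}$, $S_n$ converges in law to $\mathcal N(\tau\mathrm E_0[\xi R],\mathrm E_0[\xi\xi'])$.*

### 4.2 Limiting distributions and Pitman efficiencies

The following result contains Theorem 4.3 of SDHH. Write $V_k^*:=F_{k;\pm}(X_k^*)$, where $F_{k;\pm}$ is the center-outward distribution function of $\mathrm P_k$.

**Theorem 4.3.** *Let Assumption 4.1 hold, and let the observations be $n$ independent copies of (5) with $\delta=n^{-1/2}\tau$. Then $T_J$ and $T_{\rm K}$ converge in law to noncentral chi-square distributions with $d_1d_2$ degrees of freedom. The noncentrality parameter is*

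(i) *for $T_J$,*
$$\frac{\tau^2d_1d_2}{\sigma_{J_1}^2\sigma_{J_2}^2}\,\big\|\mathrm E[\mathbf J_1(V_1^*)\,R(X^*)\,\mathbf J_2(V_2^*)']\big\|_{\rm F}^2;$$

(ii) *for $T_{\rm K}$, with $g_k(u)=(2F_{k\ell}(u_\ell)-1)_{\ell\le d_k}$,*
$$9\tau^2\,\big\|\mathrm E[g_1(V_1^*)\,R(X^*)\,g_2(V_2^*)']\big\|_{\rm F}^2 .$$

By Lemma 2.1(i), the ranks are uniform over the arrangements of the grid, so the null laws of the statistics do not depend on the marginals. The case $\tau=0$ therefore gives the central chi-square limit for all absolutely continuous marginals.

We turn to the asymptotic relative efficiency (ARE) with respect to Wilks' Gaussian likelihood ratio test, which is the ratio of the noncentrality parameters. Suppose that $X_k^*=s_kY_k$, where $s_k>0$ and $Y_k$ is spherical with covariance $I$. Let $H_k$ be the distribution function of $r_k:=|Y_k|$, and let $\rho_k(|y|)y/|y|$ be minus the gradient of the log-density of $Y_k$. Put
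$$C_k:=\mathrm E[J_k(H_k(r_k))\rho_k(r_k)],\quad D_k:=\mathrm E[J_k(H_k(r_k))r_k],\quad L_1:=\frac{s_1}{s_2}M_2',\quad L_2:=\frac{s_2}{s_1}M_1 .$$
Finally, let $c_d$ be the first positive critical point of $\sqrt x\,B_{\sqrt{2d-1}/2}(x)$, where $B_a$ is the Bessel function of the first kind.

**Proposition 4.4.** *For such spherical marginals satisfying Assumption 4.1, and $L_1+L_2\neq0$, the test based on $T_J$ has*
$$\mathrm{ARE}=\frac{\|D_1C_2L_1+C_1D_2L_2\|_{\rm F}^2}{d_1d_2\sigma_{J_1}^2\sigma_{J_2}^2\|L_1+L_2\|_{\rm F}^2}.\tag{7}$$
*If $L_1=L_2$, then*

(i) *the van der Waerden test has $\mathrm{ARE}\ge1$, with equality if and only if both marginals are Gaussian;*

(ii) *the Spearman test has*
$$\mathrm{ARE}\ge\prod_{k=1}^2\frac{3(2c_{d_k}^2+d_k-1)^2}{32\,d_k\,c_{d_k}^2}\ge\frac9{16}.$$

Proposition 4.4 of SDHH asserts the corresponding statements for all elliptical marginals with covariances $\Sigma_1,\Sigma_2$. The condition $L_1=L_2$ then reads $\Sigma_1M_2'=M_1\Sigma_2$. Their computation takes $F_{k;\pm}(x)$ to be a radial transform of $\Sigma_k^{-1/2}x$, but such a map need not be a gradient. In fact, claim (i) fails in that generality.

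**Proposition 4.5.** *Let $\mathrm P_1=\mathcal N(0,\Sigma)$, where $\Sigma$ is positive definite and not a multiple of $I$, and let $\mathrm P_2=\mathcal N(0,1)$. There are nonzero $M_1,M_2$ with $\Sigma M_2'=M_1$ for which the van der Waerden test has $\mathrm{ARE}<1$.*

This affects neither Theorem 4.3 of SDHH nor their conclusion that Wilks' test is Pitman-inadmissible over the families with $\Sigma_k=I$.

## 5 Conclusion

In Daniels' form, the score and Kendall statistics share one asymptotic representation, and it follows from (4) and the consistency of a single rank. The resulting power formulas require only finite second moments and finite Fisher information for location. We have not determined whether the Spearman bound of Proposition 4.4(ii) extends to non-spherical elliptical marginals.

## 6 Proofs

**Proof of Lemma 2.1.** (i) Two distinct arrangements give the same value of $\sum_iX_i'G_i$ only when the sample lies in a hyperplane of $\mathbb R^{nd}$, which has probability zero. The unique maximizer is unaffected by positive scaling and is permuted along with the sample.

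(ii) By exchangeability, take $i=1$. Let $(\tilde G_i)$ be an arrangement of the grid that minimizes $n^{-1}\sum_i|\tilde G_i-V_i|^2$, and let $m_n\le4$ be the minimum. Cut the ball into finitely many cells of diameter at most $\eta$ with $\mathrm U_d$-null boundaries. In each cell, the proportions of grid points and of $V_i$'s a.s. have the same limit. All but $o(n)$ points can thus be matched within their cells, and $\limsup m_n\le\eta^2$ a.s. Since $\eta$ is arbitrary, $\mathrm Em_n\to0$.

Exchangeability, optimality of $(G_i)$, and Cauchy–Schwarz give
$$\mathrm E[X_1'G_1]=\frac1n\sum_i\mathrm E[X_i'G_i]\ge\frac1n\sum_i\mathrm E[X_i'\tilde G_i]\ge\mathrm E[X_1'V_1]-\big(\mathrm E|X_1|^2\,\mathrm Em_n\big)^{1/2}.$$
The triples $(X_1,V_1,G_1)$ are tight. Let $(X,V,G)$ be a subsequential limit in law. Then $X\sim\mathrm P$ and $V=F_\pm(X)$. Also $G\sim\mathrm U_d$, because the law of $G_1$ is the empirical measure of the grid. Since $|X_1'G_1|\le|X_1|$, expectations pass to the limit, and $\mathrm E[X'G]\ge\mathrm E[X'V]$. Brenier's theorem forces $G=V$. Hence $G_1-V_1\to0$ in law, and so in probability. ∎

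**Proof of Lemma 3.1.** The product $a_{ij}b_{ij}$ depends only on the set $\{i,j\}$. Expand the square of the sum over these sets, and factor each expectation by independence. Disjoint sets contribute zero, since exchanging the labels 1 and 2 gives
$$\mathrm E[a_{12}a_{34}]=\mathrm E[a_{21}a_{34}]=-\mathrm E[a_{12}a_{34}].$$
Equal sets give $\binom n2$ terms $\mathrm E[a_{12}^2]\,\mathrm E[b_{12}^2]$. Sets with exactly one common index, which we write first, give $n(n-1)(n-2)$ terms $\mathrm E[a_{12}a_{13}]\,\mathrm E[b_{12}b_{13}]$. Multiplying by $n\binom n2^{-2}$ yields (4). ∎

**Proof of Proposition 3.2.** For fixed $i\ne j$,
$$h_k(G_{ki},G_{kj})\to h_k(V_{ki},V_{kj})\quad\text{in }L^2.\tag{8}$$
Indeed, convergence in probability follows from Lemma 2.1(ii), since $h_k$ is continuous almost everywhere for $\mathrm U_{d_k}\otimes\mathrm U_{d_k}$. The Kendall kernel is bounded. For scores, (1) gives $\mathrm E|\mathbf J_k(G_{ki})|^2\to\mathrm E|\mathbf J_k(V_{ki})|^2$, as only $o(n)$ grid points lie at the origin. Convergence in probability together with convergence of $L^2$ norms then gives $\mathbf J_k(G_{ki})\to\mathbf J_k(V_{ki})$ in $L^2$.

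Fix one coordinate of $h_1$ and one of $h_2$, and treat $h_k$, $g_k$, and $Z_{ki}$ as scalars. Put
$$a_{ij}:=h_1(G_{1i},G_{1j}),\qquad\bar a_{ij}:=Z_{1i}-Z_{1j},$$
and define $b,\bar b$ in the same way from the second sample. By Lemma 2.1(i), these arrays and the differences $a-\bar a$ and $b-\bar b$ are admissible. By (8), their second moments are bounded, and $(a-\bar a)_{ij}\to h^\circ(V_{1i},V_{1j})$ in $L^2$, where
$$h^\circ(u,v):=h_1(u,v)-g_1(u)+g_1(v).$$
This kernel integrates to zero in $v$. Conditioning on $V_{11}$ therefore gives
$$\mathrm E[(a-\bar a)_{12}(a-\bar a)_{13}]\to\mathrm E[h^\circ(V_{11},V_{12})\,h^\circ(V_{11},V_{13})]=0,$$
and the same holds for $b-\bar b$. By (4),
$$\Gamma(a,b)-\Gamma(\bar a,\bar b)=\Gamma(a-\bar a,b)+\Gamma(\bar a,b-\bar b)\to0\quad\text{in }L^2.$$
Here $\Gamma(a,b)$ is the chosen entry of $\Gamma_n$. By (2), $\Gamma(\bar a,\bar b)$ is $2\sqrt n$ times the sample covariance of the pairs $(Z_{1i},Z_{2i})$. Their components are centered and independent, so it equals $2n^{-1/2}\sum_iZ_{1i}Z_{2i}+o_{\rm P}(1)$. ∎

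**Proof of Lemma 4.2.** We integrate the gradient along segments, as is classical for location families, after removing the tails. Let $\psi:=p_0^{1/2}=(f_1f_2)^{1/2}$. The functions $|x|\psi$ and $\nabla\psi$ are in $L^2$. So is
$$\dot\psi(x):=-(Nx)'\nabla\psi(x)=\tfrac12R(x)\psi(x),$$
because each term of $R(X^*)$ is a product of independent square-integrable factors.

Put $A:=(I+\varepsilon N)^{-1}-I=-\varepsilon N+O(\varepsilon^2)$. Then $p_\varepsilon^{1/2}(x)=|\det(I+\varepsilon N)|^{-1/2}\psi(x+Ax)$, and the determinant is $1+O(\varepsilon^2)$ because $\operatorname{tr}N=0$. It therefore suffices to show that
$$e_\varepsilon(x):=\varepsilon^{-1}\{\psi(x+Ax)-\psi(x)\}-\dot\psi(x)\to0\quad\text{in }L^2 .$$
Write $y_t:=x+tAx$ for $t\in[0,1]$. For small $\varepsilon$, we have $|x|\le2|y_t|$, and the Jacobian of $x\mapsto y_t$ lies in $[1/2,2]$.

On $\{|\varepsilon x|>1\}$,
$$|e_\varepsilon(x)|\le2|y_1|\psi(y_1)+|x|\psi(x)+|\dot\psi(x)|.$$
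Each term is a fixed $L^2$ function evaluated outside the ball of radius $1/(2|\varepsilon|)$, so its $L^2$ norm over this region tends to zero.

On $\{|\varepsilon x|\le1\}$, use $\psi(x+Ax)-\psi(x)=\int_0^1(Ax)'\nabla\psi(y_t)\,dt$, which holds a.e. by smooth approximation. Since $\varepsilon^{-1}Ax=-Ny_t+O(|\varepsilon x|)$, there is a constant $c$ such that
$$|e_\varepsilon(x)|\le\int_0^1\Big\{|\dot\psi(y_t)-\dot\psi(x)|+c\min(|\varepsilon y_t|,1)\,|\nabla\psi(y_t)|\Big\}dt .$$
Both terms in braces tend to zero in $L^2(dx)$, uniformly in $t$. For the first, approximate $\dot\psi$ in $L^2$ by a continuous function with compact support. For the second, change variables to $y_t$ and apply dominated convergence. Minkowski's inequality completes the proof. ∎

**Proof of Theorem 4.3.** By Lemma 2.1(i), dividing the observations by $1-\delta$, which is positive for large $n$, does not change the statistics. We may thus sample from $p_{\varepsilon_n}$, where $\varepsilon_n=\delta/(1-\delta)$ and $\sqrt n\,\varepsilon_n\to\tau$.

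Let $Z_k:=g_k(V_k^*)$. Then $\operatorname{vec}(Z_1Z_2')$ has mean zero and covariance $\gamma_1\gamma_2I$. By Proposition 3.2, Lemma 4.2, and Le Cam's third lemma, $\operatorname{vec}\Gamma_n$ converges in law to
$$\mathcal N\big(2\tau\operatorname{vec}\mathrm E[Z_1R(X^*)Z_2'],\;4\gamma_1\gamma_2I_{d_1d_2}\big).$$
By (3), $T$ is asymptotically noncentral chi-square with $d_1d_2$ degrees of freedom and noncentrality parameter $\tau^2\|\mathrm E[Z_1R(X^*)Z_2']\|_{\rm F}^2/(\gamma_1\gamma_2)$. The two rows of the table give (i) and (ii). ∎

## Supplement: proofs of the efficiency results

The two inequalities behind Proposition 4.4 are known. Part (i) follows the elementary method of Gastwirth and Wolff (1968) and Paindaveine (2004). The bound in part (ii) and its Bessel extremal are due to Hallin and Paindaveine (2002, 2008); we verify it by the classical Legendre–Jacobi completion of a square. In this supplement we drop the stars, and a prime on a function of one real variable denotes its derivative.

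### S.1 Wilks' test

For square-integrable functions $Z_k$ of $X_k$, independence gives
$$\mathrm E[Z_1RZ_2']=\mathrm E[Z_1X_1']\,M_2'\,\mathrm E[\varphi_2Z_2']+\mathrm E[Z_1\varphi_1']\,M_1\,\mathrm E[X_2Z_2'].\tag{9}$$
Let $X_k$ be centered with covariance $\Sigma_k$, and put $Y_k:=\Sigma_k^{-1/2}X_k$. In terms of the blocks of the sample covariance matrix, Wilks' statistic is $-n\log\det(I-S_{11}^{-1}S_{12}S_{22}^{-1}S_{21})$. It is scale invariant. Under independence, $S_{kk}\to\Sigma_k$ and $S_{12}=O_{\rm P}(n^{-1/2})$, so it equals $\|n^{-1/2}\sum_iY_{1i}Y_{2i}'\|_{\rm F}^2+o_{\rm P}(1)$. This expansion persists under the contiguous local alternatives.

Integration by parts gives $\mathrm E[X_k\varphi_k']=I$. Le Cam's third lemma and (9) then yield the known noncentrality parameter
$$\tau^2\big\|\Sigma_1^{1/2}M_2'\Sigma_2^{-1/2}+\Sigma_1^{-1/2}M_1\Sigma_2^{1/2}\big\|_{\rm F}^2.\tag{10}$$

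### S.2 Spherical marginals

**Proof of Proposition 4.4.** The map $x\mapsto H_k(|x|/s_k)x/|x|$ is the gradient of a convex function and pushes $\mathrm P_k$ to $\mathrm U_{d_k}$, so it is $F_{k;\pm}$. For $Z_k=\mathbf J_k(F_{k;\pm}(X_k))$, it follows that
$$\mathrm E[Z_kX_k']=\frac{s_kD_k}{d_k}I,\qquad\mathrm E[Z_k\varphi_k']=\frac{C_k}{s_kd_k}I.$$
Theorem 4.3, (9), and (10) give (7). If $L_1=L_2$, the inequality $(a+b)^2\ge4ab$ gives
$$\mathrm{ARE}\ge\prod_{k=1}^2\frac{C_kD_k}{d_k\sigma_{J_k}^2}.\tag{11}$$

We bound each factor, dropping the index $k$. The density of $Y$ has an integrable weak gradient. Hence the density $p$ of $r=|Y|$ is locally absolutely continuous on $(0,\infty)$, with $p'(x)=\{(d-1)/x-\rho(x)\}p(x)$. Integrating over $(a,\infty)$ gives
$$\mathrm E[\rho(r)1_{r>a}]=p(a)+(d-1)\mathrm E[r^{-1}1_{r>a}].$$
This extends to $a=0$, with $p(0):=p(0+)$. Let $t$ be nonnegative, nondecreasing, and left-continuous, with $\mathrm E[t(r)^2]<\infty$. Write $t(x)=\mu([0,x))$ where $t$ is finite. Integrating the last display against $\mu(da)$ yields
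$$\mathrm E[t(r)\rho(r)]=\int p\,d\mu+(d-1)\mathrm E\frac{t(r)}r\ \ge\ \mathrm E\Big[t'(r)+(d-1)\frac{t(r)}r\Big].\tag{12}$$

(i) Let $K$ be the $\chi_d$ distribution function, $t:=K^{-1}\circ H$, and $q:=H^{-1}\circ K$. Then $z:=t(r)\sim\chi_d$ and $q(z)=r$ a.s. Both $r$ and $z$ have densities, so the chain rule gives $q'(z)t'(r)=1$ a.s. Apply (12) to $Y$ with $t$, and to the standard Gaussian, whose radial score is $z$, with $q$:
$$C\ge\mathrm E\Big[t'(r)+(d-1)\frac zr\Big],\qquad D\ge\mathrm E\Big[q'(z)+(d-1)\frac rz\Big].$$
Cauchy–Schwarz gives $CD\ge d^2$. Since $\sigma_J^2=d$, (11) gives $\mathrm{ARE}\ge1$.

If $CD=d^2$, then $q'(z)$ is a.s. constant, and so is $r/z$ when $d>1$. When $d=1$, equality in the bound for $D$ also excludes a singular part in the measure associated with $q$, because the $\chi_1$ density is positive on $[0,\infty)$. Thus $r/z$ is again constant. In either case $Y$ is Gaussian. Conversely, Gaussian marginals have $C=D=d$, and (7) equals one.

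(ii) Put $\kappa:=(d-1)/2$ and $c:=c_d$. The equality in (12) with $t=H$, together with Tonelli's theorem, gives
$$C=\int_0^\infty\Big(H'^2+\frac{\kappa H^2}{x^2}\Big)dx,\qquad2D=\int_0^\infty(1-H^2)\,dx .$$
Regard these as functionals of any absolutely continuous distribution function $H$ on $[0,\infty)$ for which they are finite.

Let $w(x):=\sqrt x\,B_{\sqrt{2d-1}/2}(x)$ and $v:=w'/w$ on $(0,c]$. Bessel's equation gives $v'+v^2=\kappa/x^2-1$. Moreover, $v=O(1/x)$ at zero, $v>0$ on $(0,c)$, and $v(c)=0$. In particular $v'(c)\le0$, so $\kappa\le c^2$. On $(0,c]$,
$$H'^2+(\kappa/x^2-1)H^2=(H'-vH)^2+(vH^2)'.$$
The function $vH^2$ vanishes at $c$, and also at zero because $H(x)^2\le x\int_0^xH'^2$. On $[c,\infty)$, we have $\kappa H^2/x^2+1-H^2\ge\kappa/x^2$. Hence
$$C+2D\ge c+\kappa/c,$$
with equality for $H_0(x):=w(\min(x,c))/w(c)$.

Replacing $H(x)$ by $H(\lambda x)$ turns $(C,D)$ into $(\lambda C,D/\lambda)$. Optimizing over $\lambda>0$ gives
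$$8CD\ge(c+\kappa/c)^2.\tag{13}$$
With $\sigma_J^2=1/3$ and (11), this is the first bound in (ii).

For the second bound, evaluate the functionals at $H_0$ and let $r\sim H_0$. Since $c_1=\pi/2$, (13) with $d=1$ gives $8D\int H_0'^2\ge\pi^2/4$. Cauchy–Schwarz and $\mathrm EH_0(r)=1/2$ then give
$$(c+\kappa/c)^2=(C+2D)^2\ge8CD=8D\int H_0'^2+8(d-1)\,\mathrm E[rH_0(r)]\,\mathrm E\frac{H_0(r)}r\ge\frac{\pi^2}4+2(d-1)>2d .$$
Each factor $3(c+\kappa/c)^2/(8d)$ in (ii) therefore exceeds $3/4$. ∎

### S.3 Non-spherical marginals

**Proof of Proposition 4.5.** Write $d=d_1$, $Y:=\Sigma^{-1/2}X_1$, and $Z:=\mathbf J_1(F_{1;\pm}(X_1))$. Both $Y$ and $Z$ are standard Gaussian, and $\mathbf J_2(F_{2;\pm}(X_2))=X_2$. Put $Q:=\mathrm E[ZY']$. For $m\ne0$, choose $M_1=\Sigma^{1/2}m/2$ and $M_2'=\Sigma^{-1/2}m/2$. Then $\Sigma M_2'=M_1$, and Theorem 4.3, (9), and (10) give
$$\mathrm{ARE}=|Qm|^2/|m|^2.$$

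Suppose this is at least one for every $m$. Then $\mathrm E|Z-QY|^2=d-\|Q\|_{\rm F}^2\le0$, so $Z=QY$ and $Q$ is orthogonal. With $L:=Q\Sigma^{-1/2}$ and $\alpha(s):=K(s)/s$, this means that $F_{1;\pm}(x)=\alpha(|Lx|)Lx$ a.e.

This map is smooth away from zero and is a gradient, so its Jacobian is symmetric. At $x=se$ with $|Le|=1$, the Jacobian divided by $\alpha(s)$ is
$$L+\frac{s\alpha'(s)}{\alpha(s)}\,(Le)(\Sigma^{-1}e)' .$$
The scalar factor is not constant in $s$, since $K$ is not a multiple of a power. Hence $(Le)(\Sigma^{-1}e)'$ is symmetric, so $Le$ is parallel to $\Sigma^{-1}e$ for every $e$. Every nonzero vector is thus an eigenvector of $\Sigma L$, and $L=\lambda\Sigma^{-1}$ for some scalar $\lambda$. Then $\Sigma^{-1}=L'L=\lambda^2\Sigma^{-2}$, so $\Sigma=\lambda^2I$, a contradiction. ∎
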